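\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Vertex $H$-games on random graphs: books are the exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{ourtheorem}{Theorem}
\newtheorem{ourcorollary}[ourtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\whp}{w.h.p.\ }

\begin{document}

\begin{abstract}
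In the $(1:b)$ vertex $H$-game, Maker and Breaker claim the vertices of a graph, and Maker wins if his vertices span a copy of $H$. Kronenberg, Mond and Naor proved that on $G(n,p)$ this game has threshold $n^{-1/m_1(H)}$ when $H$ is a clique or a cycle, apart from the unbiased triangle game. They conjectured the same for every strictly 1-balanced graph on at least three vertices. We determine exactly when the conjecture holds: it fails if $b=1$ and $H$ is a book $K_{1,1,t}$, and it is true in all other cases. For books we prove a hitting time result, which gives the threshold $n^{-(4t+3)/(8t+2)}$. We also settle the corresponding conjecture for Client-Waiter games, where the exceptions are the same.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Maker-Breaker game} is given by a finite set, the \emph{board}, and a family of its subsets, the \emph{target sets}. In the $(1:b)$ game the players take turns claiming free elements of the board, Maker one at a time and Breaker $b$ at a time. Maker wins if he comes to own a whole target set, and Breaker wins otherwise. The game is \emph{unbiased} if $b=1$. For background see the books \cite{Beck,HKSS}.

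This paper is about games whose target sets are the copies of a fixed graph $H$ in the binomial random graph $G(n,p)$. Their thresholds are expressed through the following parameters, where $v(\cdot)$ and $e(\cdot)$ count vertices and edges.

\begin{definition}
The \emph{maximum density} $m(H)$ is the maximum of $e(F)/v(F)$ over all nonempty $F\subseteq H$. The \emph{maximum 1-density} $m_1(H)$ is the maximum of $e(F)/(v(F)-1)$ over all $F\subseteq H$ with $v(F)\ge2$. If the first (second) maximum is attained only by $F=H$, then $H$ is \emph{strictly balanced} (\emph{strictly 1-balanced}). A \emph{critical subgraph} of $H$ is a strictly 1-balanced $H'\subseteq H$ with $m_1(H')=m_1(H)$.
\end{definition}

Every graph with an edge has a critical subgraph. The critical subgraphs of a forest are its edges, and those of any other graph have at least three vertices.

When the board is the edge set of $G(n,p)$, Nenadov, Steger and Stojakovi\'c \cite{NSS} showed that the threshold of the unbiased $H$-game agrees with the Ramsey threshold of R\"odl and Ruci\'nski \cite{RR1,RR2}, up to exceptions caused by forests and triangles. Kronenberg, Mond and Naor \cite{KMN} introduced the \emph{vertex $H$-game} on a graph $G$, in which the board is $V(G)$ and the target sets are the vertex sets of the $H$-copies in $G$. The natural candidate for its threshold is the vertex Ramsey threshold $n^{-1/m_1(H)}$ of \L uczak, Ruci\'nski and Voigt \cite{LRV}. The main result of \cite{KMN} confirms this for two families.

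\begin{theorem}[Theorem 1 in \cite{KMN}]\label{thm:KMN}
Suppose that $K_k$ or $C_k$ is a critical subgraph of $H$, where $k\ge4$ and $b\ge1$, or $k=3$ and $b\ge2$. Then for some constants $c,C>0$, the $(1:b)$ vertex $H$-game satisfies
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\Pr[\text{Maker wins on }G(n,p)]=
\begin{cases}
1&p\ge Cn^{-1/m_1(H)},\\
0&p\le cn^{-1/m_1(H)}.
\end{cases}
\end{equation}
\end{theorem}

The same paper shows that \eqref{eq:main} fails for forests and for the unbiased triangle game, and poses the following as its main open problem.

\begin{conjecture}[Conjecture 3 in \cite{KMN}]\label{conj}
Statement \eqref{eq:main} holds whenever $H$ has a critical subgraph which is not an edge and, if $b=1$, not a triangle.
\end{conjecture}

We know of no further cases in which the conjecture has been decided. Larcher \cite{Lar} studied the related game on the vertices of a binomial random hypergraph. There the target sets appear independently, while the difficulty here comes from $H$-copies which overlap heavily.

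\subsection{The main result}
The \emph{book} $B_t=K_{1,1,t}$ consists of an edge, called the \emph{spine}, and $t\ge1$ further vertices, called \emph{pages}, each joined to both ends of the spine. Thus $B_1$ is the triangle and $B_2$ is the diamond. Books are strictly 1-balanced, with $m_1(B_t)=(2t+1)/(t+1)$. We show that they are precisely the graphs which Conjecture~\ref{conj} should exclude when $b=1$. For a graph $F$ with $\aut(F)$ automorphisms, put
$$c_0(F)=\left(\frac{\aut(F)}{v(F)(v(F)-1)}\right)^{1/e(F)}.$$

\begin{ourtheorem}\label{thm:main}
Let $b\ge1$, and let $H$ be a graph with a critical subgraph $H'$ which is not an edge and, if $b=1$, not a book. Then \eqref{eq:main} holds for some constant $C$ and every constant $0<c<c_0(H')$, whichever player starts.
\end{ourtheorem}

In particular, Conjecture~\ref{conj} is true for every $b\ge2$. Together with the result on forests \cite[Theorem 2]{KMN}, this gives the threshold for every graph $H$ and every fixed $b\ge2$. Since $m_1(B_t)\ge3/2$, Theorem~\ref{thm:main} also makes \cite[Theorem 4]{KMN} unconditional for $\alpha\in(10/7,3/2)$.

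Maker's side of Theorem~\ref{thm:main} is already in \cite{KMN}. It rests on the following fact, which comes from the argument of \cite{LRV}.

\begin{theorem}[see Theorem 1.5 in \cite{KMN}]\label{thm:global}
For every graph $H$ with an edge and every integer $r\ge3$ there is a constant $C$ with the following property. If $p\ge Cn^{-1/m_1(H)}$, then with high probability (w.h.p.) any $\lfloor n/r\rfloor$ vertices of $G(n,p)$ span an $H$-copy.
\end{theorem}

Maker ends the game with at least $\lfloor n/(b+1)\rfloor$ vertices, so taking $r=b+2$ proves the 1-statement. Our contribution to Theorem~\ref{thm:main} is the 0-statement.

\subsection{Books and the random graph process}
In the unbiased game for a book, Maker wins earlier, on a fixed graph.

\begin{definition}
The \emph{double book} $D_t$ is obtained from two disjoint copies of $B_{2t}$ by identifying a spine vertex of one with a spine vertex of the other. This common vertex is its \emph{center}. The graph $D_t^+$ is obtained in the same way from $B_{2t}$ and $B_{2t+1}$.
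\end{definition}

In the \emph{random graph process} the edges of $K_n$ are added to the empty graph one by one, in a uniformly random order. The next theorem was proved for $t=1$ in \cite[Theorem 5]{KMN}, where $D_1$ is called the double diamond. Our construction is modelled on that one.

\begin{ourtheorem}\label{thm:books}
Let $t\ge2$, and consider the unbiased vertex $B_t$-game along the random graph process. W.h.p., the graph becomes a win for Maker as the first player exactly when it first contains a $D_t$-copy, and a win for Maker as the second player exactly when it first contains two $D_t$-copies.
\end{ourtheorem}

\begin{ourcorollary}\label{cor:books}
Let $t\ge2$, let $c>0$ be a constant and let $p=cn^{-(4t+3)/(8t+2)}$. The probability that Maker, moving first, wins the unbiased vertex $B_t$-game on $G(n,p)$ tends to
$$1-\exp\left(-\frac{c^{8t+2}}{2\,((2t)!)^2}\right).$$
\end{ourcorollary}

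Since $\frac{8t+2}{4t+3}<\frac{2t+1}{t+1}$, every book with at least two pages is a counterexample to Conjecture~\ref{conj}. For the diamond, the threshold is $n^{-11/18}$ rather than $n^{-3/5}$.

\subsection{Client-Waiter games}
In each round of a $(1:b)$ \emph{Client-Waiter} game, Waiter offers at least one and at most $b+1$ free elements. Client keeps one of them and the others go to Waiter. Client wins if he owns a target set when the board is exhausted. The edge version of the $H$-game on $G(n,p)$ was studied by Dean and Krivelevich \cite{DK}. For the vertex version, the analogues of Theorem~\ref{thm:KMN} and Conjecture~\ref{conj} are Theorem 10 and Conjecture 12 of \cite{KMN}. We settle this conjecture as well.

\begin{ourtheorem}\label{thm:CW}
Theorem~\ref{thm:main} also holds for the $(1:b)$ Client-Waiter vertex $H$-game, with Client in place of Maker.
\end{ourtheorem}

For books the 0-statement fails again, but here the order of magnitude of the threshold does not change. The case $t=1$ of the following is contained in \cite[Theorem 13]{KMN}.

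\begin{ourtheorem}\label{thm:CWbooks}
Let $t\ge2$, and consider the unbiased Client-Waiter vertex $B_t$-game on $G(n,p)$, where $p=cn^{-1/m_1(B_t)}$.
\begin{enumerate}[$(1)$]
\item If $c=o(1)$, then Waiter wins w.h.p.
\item If $c$ is any positive constant, then Client wins with probability bounded away from zero.
\item If $c$ is a sufficiently large constant, then Client wins w.h.p.
\end{enumerate}
\end{ourtheorem}

It follows that the Client-Waiter game has threshold $n^{-1/m_1(H)}$ for every fixed $b$ and every graph $H$ containing a cycle. Underlying the results for both games is a deterministic characterization of books.

\begin{ourtheorem}\label{thm:det}
Let $H$ be a strictly 1-balanced graph on at least three vertices. There is a graph $G$ with $m(G)\le m_1(H)$ on which Maker wins the $(1:b)$ vertex $H$-game if and only if $b=1$ and $H$ is a book. The same is true for Client.
\end{ourtheorem}

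\subsection{Organization of the paper}
Section~\ref{sec:pre} collects notation and standard tools. In Section~\ref{sec:general} we reduce the 0-statements of Theorems~\ref{thm:main} and~\ref{thm:CW} to a deterministic proposition, whose proof splits into three cases according to the number of edges and the minimum degree of $H$. Section~\ref{sec:few} treats the first case, which includes $K_k$ and $C_k$ for $k\ge4$, with a potential function. Section~\ref{sec:many} treats the second with a sparsity matroid. Section~\ref{sec:laman} treats the third with a Helly property, and this is where books arise. In Section~\ref{sec:books} we prove Theorems~\ref{thm:books}, \ref{thm:CWbooks} and~\ref{thm:det}. Section~\ref{sec:concluding} contains remarks and open problems.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. Their unions and intersections are taken on both vertices and edges, so $v(\cdot)$ and $e(\cdot)$ satisfy inclusion-exclusion. A graph parameter applied to a family $\F$ of graphs, such as $V(\F)$ or $e(\F)$, refers to the union of its members. We write $\F-z$ for the family of members of $\F$ which do not contain the vertex $z$.

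A nonempty family is \emph{connected} if its members can be ordered so that each one after the first shares a vertex with an earlier one. It is a \emph{cluster} if the same holds with ``edge'' in place of ``vertex''. Such an ordering may begin with any given connected subfamily (respectively, subcluster). The \emph{components} of $\F$ are its maximal connected subfamilies, and the \emph{clusters of} $\F$ are its maximal subclusters. Distinct components are vertex disjoint, and distinct clusters of $\F$ are edge disjoint.

\subsection{Positions and pairings}
As in \cite{KMN}, we call Maker and Client \emph{builders}, and Breaker and Waiter \emph{spoilers}. We use the standard facts that a larger bias never harms a spoiler, that extra moves never harm Breaker, and that board elements lying in no target set do not affect the outcome. (If Waiter's strategy offers such elements and they are absent, he offers the rest of the set.)

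Let $\F$ be a family of graphs and $M$ a set of vertices. Consider the unbiased game with target sets $V(A)$, $A\in\F$, in which the builder owns $M$ from the start and all other vertices are free. We call $(\F,M)$ \emph{safe} if both Breaker, moving second, and Waiter win this game. Following \cite{KMN}, two vertices of $V(\F)\setminus M$ form a \emph{bad pair} if every member of $\F$ contains both or neither of them.

\begin{observation}\label{obs:safe}
Each of the following implies that $(\F,M)$ is safe.
\begin{enumerate}[$(a)$]
\item $(\F',M)$ is safe for every component $\F'$ of $\F$.
\item There is a bad pair $\{u_1,u_2\}$ such that $(\F-u_1,M)$ is safe.
\item There are distinct vertices $u_1,u_2\notin M$ such that $(\F-z,M\cup\{w\})$ is safe for every $z\in\{u_1,u_2\}$ and every vertex $w\ne z$.
\end{enumerate}
\end{observation}

\begin{proof}
In $(a)$, Breaker replies in the component where Maker has just played, and Waiter plays the components one after another. In $(b)$, the spoiler likewise treats $\{u_1,u_2\}$ as a separate board, on which he gets one vertex. In $(c)$, Breaker answers Maker's move $w$ with a vertex of $\{u_1,u_2\}\setminus\{w\}$, and Waiter offers $\{u_1,u_2\}$.
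\end{proof}

A \emph{$b$-pairing} of $\F$ is a collection of disjoint subsets of $V(\F)$, each of size at most $b+1$, such that every member of $\F$ contains two vertices from one of the subsets. In a $(1:b)$ game either spoiler can limit the builder to one vertex from each subset, so a $b$-pairing on free vertices wins for both spoilers. A \emph{pairing} is a 1-pairing. Part $(a)$ below is the criterion of Hales and Jewett \cite{HJ}.

\begin{observation}\label{obs:pair}
In each of the following cases $\F$ has a pairing which avoids $M$.
\begin{enumerate}[$(a)$]
\item For every $j$, any $j$ members of $\F$ cover at least $2j$ vertices outside $M$.
\item All members of $\F$ have $k$ vertices, and $v(\F)+|M\cap V(\F)|\le2k-2$.
\end{enumerate}
\end{observation}

\begin{proof}
Part $(a)$ follows from Hall's theorem. For $(b)$, split $V(\F)\setminus M$ into pairs, with at most one vertex left over. A subset of $V(\F)$ containing no pair has at most $\lceil(v(\F)+|M\cap V(\F)|)/2\rceil<k$ vertices.
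\end{proof}

\subsection{Sparse and tight graphs}
Let $d,\ell$ be integers with $d<\ell<2d$. A graph is \emph{$(d,\ell)$-sparse} if each of its subgraphs $F$ with $v(F)\ge2$ satisfies $e(F)\le dv(F)-\ell$. A sparse graph $F$ with $e(F)=dv(F)-\ell$ is \emph{tight}. A tight graph contains an edge, and a tight subgraph of a sparse graph is induced. The next two facts are well known; see Lee and Streinu \cite{LS}, who trace the second to Lor\'ea and to White and Whiteley.

\begin{claim}\label{cl:tight}
If two tight subgraphs of a sparse graph share at least two vertices, then their union and their intersection are tight.
\end{claim}

\begin{proof}
The values of $e(F)-dv(F)+\ell$ on the union and on the intersection are nonpositive, and they sum to zero.
\end{proof}

\begin{theorem}[see Theorem 2 in \cite{LS}]\label{thm:matroid}
The edge sets of the $(d,\ell)$-sparse subgraphs of a graph $K$ are the independent sets of a matroid on $E(K)$.
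\end{theorem}

\subsection{Small subgraphs of random graphs}

\begin{theorem}[see Chapter 3 of \cite{JLR}]\label{thm:small}
Let $F$ be a strictly balanced graph with an edge, and let $p=cn^{-1/m(F)}$. If $c>0$ is a constant, then $\Pr[F\subseteq G(n,p)]\to1-\exp(-c^{e(F)}/\aut(F))$. If $c\to\infty$, then \whp $G(n,p)$ contains two vertex disjoint $F$-copies.
\end{theorem}

\section{General tools for $H$-games}\label{sec:general}

From now on $H$ is a strictly 1-balanced graph on at least three vertices, and
$$k=v(H),\qquad h=e(H),\qquad \rho=m_1(H)=\frac h{k-1},\qquad \delta=\delta(H),$$
where $\delta(H)$ is the minimum degree. As in \cite{RR1,NSS}, we separate a probabilistic statement, that the relevant subgraphs of $G(n,p)$ have low density, from a deterministic statement about graphs of low density.

\subsection{The excess}
The \emph{excess} of a nonempty graph $F$ is
$$\xi(F)=e(F)-\rho\,(v(F)-1).$$
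It is an integer multiple of $1/(k-1)$, and $\xi(F)\le\rho$ if and only if $e(F)\le\rho v(F)$. Every nonempty $F\subseteq H$ has $\xi(F)\le0$, with equality only for $H$ and for single vertices. Applying this to an edge, and to $H$ minus a vertex of minimum degree, we get
\begin{equation}\label{eq:delta}
1<\rho<\delta.
\end{equation}
If an $H$-copy $A$ shares a vertex with a graph $U$, then
\begin{equation}\label{eq:step}
\xi(U\cup A)=\xi(U)-\xi(U\cap A)\ge\xi(U).
\end{equation}
Hence any two connected families $\U\subseteq\F$ of $H$-copies satisfy
\begin{equation}\label{eq:mono}
0\le\xi(\U)\le\xi(\F).
\end{equation}

\begin{definition}
A graph $G$ is \emph{$H$-thin} if $\xi(\F)\le\rho$ for every connected family $\F$ of $H$-copies in $G$.
\end{definition}

Clearly, every graph $G$ with $m(G)\le\rho$ is $H$-thin.

\subsection{The random graph is thin}
The following proof refines the exploration by external and internal copies used in \cite{KMN}.

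\begin{lemma}\label{lem:random}
Let $p=cn^{-1/\rho}$ and $G\sim G(n,p)$.
\begin{enumerate}[$(a)$]
\item If $c<c_0(H)$ is a constant, then \whp $G$ is $H$-thin.
\item If $c=o(1)$, then \whp $\xi(\F)<\rho$ for every connected family $\F$ of $H$-copies in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\rho+1/(k-1)$ in $(a)$ and $\theta=\rho$ in $(b)$. For a sequence $A_1,\dots,A_s$ of $H$-copies write $U_i=A_1\cup\dots\cup A_i$. A vertex of $A_i$ is \emph{old} in $A_i$ if it lies in $U_{i-1}$, and \emph{new} otherwise. The sequence is a \emph{witness} if each of $A_2,\dots,A_s$ has an old vertex and $\xi(U_s)\ge\theta$. We must show that \whp $G$ contains no witness.

For $i\ge2$, call $A_i$ \emph{external} if it has exactly one old vertex, and \emph{internal} otherwise. Call $A_i$ a \emph{link} if both $A_{i-1}$ and $A_i$ are external and the old vertex of $A_i$ is new in $A_{i-1}$. Put $R=(k+1)(h+1)$. We first show that if $G$ contains a witness, then it contains one in which all but at most $R$ of $A_2,\dots,A_s$ are links.

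Take a shortest witness. No $A_i$ is contained in $U_{i-1}$, so by \eqref{eq:step} each internal copy raises the excess by at least $1/(k-1)$. As $\xi(U_{s-1})\le\rho$, there are at most $h+1$ internal copies. Moreover, every external copy has a new vertex which lies in a later copy. Otherwise we could omit it without changing the later increments in \eqref{eq:step}.

The \emph{origin} of a vertex is the copy in which it is new, and the \emph{parent} of an external copy is the origin of its old vertex. We now list the copies in a new order. Start with $A_1$, and process the internal copies in their original order. To process $A$, consider its old vertices in turn. For each of them, start at its origin and pass to parents until a listed copy is reached, and then list the unlisted copies encountered, in reverse order. These copies precede $A$ in the original order, so they are all external; we call them a \emph{run}. After all old vertices of $A$ have been considered, list $A$.

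Every external copy is the parent of a later copy or the origin of an old vertex of an internal copy, so all copies get listed. Each copy is listed after the origins of its old vertices, so the new order is a witness with the same old and new vertices. There are at most $k(h+1)$ runs, and in each run all copies except the first are links. This is the required witness.

We now bound the expected number of such witnesses. One with $L$ links has $hL+h\le e(U_s)\le hL+(R+1)h$ and $e(U_s)/\rho\ge v(U_s)-1+\theta/\rho$. It therefore appears in $G$ with probability
$$p^{e(U_s)}\le O\big(c^hn^{1-\theta/\rho}\big)\cdot c^{hL}\prod_{i=1}^sn^{-a_i},$$
where $a_i$ is the number of new vertices of $A_i$ and the implied constant depends only on $H$. Given $s$, there are at most $s^R$ ways to choose the positions of the links. Given $A_1,\dots,A_{i-1}$, the number of choices for a link $A_i$ is at most
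$$(k-1)\binom{n-1}{k-1}\frac{k!}{\aut(H)}\le c_0(H)^{-h}n^{k-1}.$$
At any other position, the sum of $n^{-a_i}$ over all choices of $A_i$ is at most $(ks+1)^k$, since each vertex of $H$ is mapped either to one of at most $ks$ old vertices or to a new one. With $\lambda=(c/c_0(H))^h$, the expected number is thus at most
$$O\big(c^hn^{1-\theta/\rho}\big)\sum_{s\ge1}s^R(ks+1)^{k(R+1)}\lambda^{\max\{0,s-R-1\}}.$$
The sum is bounded, because $\lambda$ is at most a constant smaller than 1. The factor in front of it is $O(n^{-1/h})$ in $(a)$ and $O(c^h)$ in $(b)$, so it tends to zero.
\end{proof}

\subsection{Reduction to thin graphs}
The next three sections are devoted to the following statement.

\begin{proposition}\label{prop:thin}
Suppose that $b\ge2$ or that $H$ is not a book. Then both spoilers win the $(1:b)$ vertex $H$-game on every $H$-thin graph.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:CW}]
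Either builder gets at least $\lfloor n/(b+1)\rfloor$ vertices, so the 1-statements follow from Theorem~\ref{thm:global}. For the 0-statements it is enough to block the copies of $H'$, and by monotonicity we may take $p=cn^{-1/m_1(H')}$. Now apply Lemma~\ref{lem:random}$(a)$ and Proposition~\ref{prop:thin} to $H'$.
\end{proof}

The spoilers can play on each component separately. Hence, to prove Proposition~\ref{prop:thin}, it suffices to show that they win when the targets form a connected family $\F$ of $H$-copies with $\xi(\F)\le\rho$. By \eqref{eq:delta} we have $\delta\ge2$ and $h<\delta(k-1)$, so exactly one of the following holds.
\begin{enumerate}[(I)]
\item $h\le\delta(k-2)$.
\item $h>\delta(k-2)$ and $\delta\ge3$.
\item $h=2k-3$ and $\delta=2$.
\end{enumerate}

\section{Graphs with at most $\delta(k-2)$ edges}\label{sec:few}

We measure the builder's prospects by adding the number of vertices he owns to a multiple of the excess. The point is that when there is no bad pair, \emph{every} move of the spoiler lowers this quantity by at least one. For a connected family $\F$ of $H$-copies and a vertex set $M$, let
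$$\Phi(\F,M)=\frac{\xi(\F)}{\delta-\rho}+|M\cap V(\F)|.$$
By \eqref{eq:mono}, passing to a connected subfamily does not increase $\Phi$.

\begin{claim}\label{cl:drop}
Suppose that $\F$ is connected and $(\F,M)$ has no bad pair. Then $\Phi(\U,M)\le\Phi(\F,M)-1$ for every connected $\U\subseteq\F$ with $V(\U)\ne V(\F)$.
\end{claim}

\begin{proof}
We may assume that $\U$ is maximal among such subfamilies. Let $Z=V(\F)\setminus V(\U)$. By maximality, every member of $\F\setminus\U$ which meets $V(\U)$ contains $Z$. There is such a member because $\F$ is connected, and so $|Z|\le k-1$. Thus no $H$-copy fits inside $Z$, and every member of $\F\setminus\U$ contains $Z$. The members of $\U$ avoid $Z$, so any two vertices of $Z\setminus M$ would form a bad pair.

If $Z$ meets $M$, the claim follows from \eqref{eq:mono}. Otherwise $|Z|=1$. In that case the union of $\F$ has one more vertex and at least $\delta$ more edges than the union of $\U$, and hence $\xi(\F)\ge\xi(\U)+\delta-\rho$.
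\end{proof}

\begin{lemma}\label{lem:potential}
If $\F$ is connected and $\Phi(\F,M)<k-1$, then $(\F,M)$ is safe.
\end{lemma}

\begin{proof}
We use induction on $|\F|$. If $\{u_1,u_2\}$ is a bad pair, then the induction hypothesis applies to every component of $\F-u_1$ (there may be none). We are then done by Observation~\ref{obs:safe}$(a)$ and $(b)$.

Suppose that there is no bad pair. Since $|M\cap V(\F)|<k-1$, we can choose distinct $u_1,u_2\in V(\F)\setminus M$. Let $z\in\{u_1,u_2\}$ and $w\ne z$. By Claim~\ref{cl:drop}, every component $\U$ of $\F-z$ satisfies
$$\Phi(\U,M\cup\{w\})\le\Phi(\U,M)+1\le\Phi(\F,M)<k-1.$$
The induction hypothesis and Observation~\ref{obs:safe}$(a)$ and $(c)$ complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin} in Case (I)]
We have
$$\xi(\F)\le\rho<\delta\le\delta(k-1)-h=(\delta-\rho)(k-1).$$
Hence $\Phi(\F,\emptyset)<k-1$, and $(\F,\emptyset)$ is safe by Lemma~\ref{lem:potential}.
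\end{proof}

\section{Denser graphs of minimum degree at least three}\label{sec:many}

In this section $h>\delta(k-2)$ and $\delta\ge3$. The spoilers will block a suitable subgraph of $H$. Let
$$\ell=\min\{\delta v(F)-e(F) : F\subseteq H,\ v(F)\ge3\},$$
let $J$ be an inclusion-minimal subgraph attaining this minimum, and let $q=v(J)$. Taking $F=H$ gives $\ell\le2\delta-1$, and $e(J)\le\rho(q-1)<\delta(q-1)$ gives $\ell>\delta$. Throughout this section, sparse and tight refer to the parameters $(\delta,\ell)$. Thus $H$ is sparse, $J$ is tight, and every tight proper subgraph of $J$ is a single edge.

If a graph has $a\ge3$ vertices and at least $\delta a-\ell$ edges, then
$$\frac{(a-2)(a+1)}2=\binom a2-1\ge\delta(a-2),$$
so $a\ge2\delta-1$. In particular $q\ge2\delta-1$, and every circuit of the matroid in Theorem~\ref{thm:matroid} spans at least $2\delta-1$ vertices.

Let $\nu(K)$ be the least number of edges whose deletion makes the graph $K$ sparse. This is the nullity of $E(K)$ in the matroid. We first bound it by the excess.

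\begin{claim}\label{cl:nullity}
Every connected family $\F$ of $H$-copies satisfies $\nu(\F)\le\xi(\F)$.
\end{claim}

\begin{proof}
Both sides vanish for a single copy. By \eqref{eq:step}, it suffices to show that $\nu(U\cup A)\le\nu(U)-\xi(I)$ whenever an $H$-copy $A$ has a nonempty intersection $I$ with a graph $U$.

Let $W=V(I)$. Choose a maximal set $E'\subseteq E(A)\setminus E(I)$ subject to the following condition: for every $Y\subseteq V(A)\setminus W$, the number $g(Y)$ of edges of $E'$ inside $W\cup Y$ is at most $\delta|Y|$. Delete $\nu(U)$ edges of $U$ to make it sparse, and add $E'$. The resulting graph is sparse. Indeed, let $S$ be a set of at least two of its vertices. If $|S\cap V(U)|\le1$, then $S$ spans only edges of the sparse graph $A$. Otherwise $S$ spans at most $\delta|S\cap V(U)|-\ell+g(S\setminus V(U))\le\delta|S|-\ell$ edges.

It remains to count the edges of $E(A)\setminus E(I)$ omitted from $E'$. We have $g(\emptyset)=0$ and $g(Y_1)+g(Y_2)\le g(Y_1\cup Y_2)+g(Y_1\cap Y_2)$. Hence the sets $Y$ with $g(Y)=\delta|Y|$ are closed under unions, and there is a largest one, $Y^*$. By the maximality of $E'$, every omitted edge lies in $A^*=A[W\cup Y^*]$. The number of omitted edges is therefore
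\[e(A^*)-e(I)-\delta|Y^*|\le e(A^*)-e(I)-\rho|Y^*|=\xi(A^*)-\xi(I)\le-\xi(I).\qedhere\]
\end{proof}

Once the board is sparse, the $J$-copies in it hardly overlap.

\begin{claim}\label{cl:spread}
In a sparse graph, any $j\ge1$ distinct $J$-copies cover at least $q+(j-1)(q-2)$ vertices.
\end{claim}

\begin{proof}
By Claim~\ref{cl:tight} and the minimality of $J$, two distinct $J$-copies share at most two vertices. Let $A_1,\dots,A_s$ be a cluster of $J$-copies, ordered so that each $A_i$ with $i\ge2$ shares an edge with $U_{i-1}=A_1\cup\dots\cup A_{i-1}$. By Claim~\ref{cl:tight}, all the graphs $U_i$ and $A_i\cap U_{i-1}$ are tight. So $A_i\cap U_{i-1}$ is either a single edge or all of $A_i$.

Suppose that $A_i\subseteq U_{i-1}$, and let $a$ be the least index with $A_i\subseteq U_a$. Then $2\le a<i$. Since $U_{a-1}$ is induced, $A_i$ has a vertex $z$ outside it, and all edges of $A_i$ at $z$ belong to $A_a$. There are at least $\delta$ such edges, because $A_i$ is tight and $A_i-z$ is sparse. Hence $A_i$ and $A_a$ share more than two vertices, a contradiction.

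It follows that a cluster of $s$ copies has $e(J)+(s-1)(e(J)-1)$ edges. Summing over clusters, any $j$ copies have at least
$$e(J)+(j-1)(e(J)-1)\ge\delta q-\ell+(j-1)\delta(q-2)$$
edges in total. The claim follows, since their union is sparse.
\end{proof}

\begin{lemma}\label{lem:matroid}
Let $\J(K)$ be the family of $J$-copies in a graph $K$. If $\nu(K)+|M|\le\delta-1$, then $(\J(K),M)$ is safe.
\end{lemma}

\begin{proof}
We use induction on $\nu(K)$. Suppose that $\nu(K)=0$. By Claim~\ref{cl:spread}, any $j$ copies cover at least $q-(\delta-1)+(j-1)(q-2)$ vertices outside $M$. This is at least $2j$ because $q\ge2\delta-1\ge5$, so Observation~\ref{obs:pair}$(a)$ applies.

If $\nu(K)>0$, then $K$ contains a circuit. It spans at least $2\delta-1$ vertices, so two of them, $u_1$ and $u_2$, lie outside $M$. Deleting an element of a circuit lowers the nullity by one, and further deletions do not raise it. Hence $\nu(K-z)\le\nu(K)-1$ for $z\in\{u_1,u_2\}$. Since $\J(K)-z=\J(K-z)$, we are done by the induction hypothesis and Observation~\ref{obs:safe}$(c)$.
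\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin} in Case (II)]
Let $K$ be the union of $\F$. By Claim~\ref{cl:nullity} we have $\nu(K)\le\rho<\delta$, so $\nu(K)\le\delta-1$. By Lemma~\ref{lem:matroid} the spoilers can block every $J$-copy in $K$, and hence every member of $\F$.
\end{proof}

\section{Graphs with $2k-3$ edges}\label{sec:laman}

In this section $h=2k-3$, and sparse and tight refer to the parameters $(2,3)$. Since $\rho<2$, every $F\subseteq H$ with $v(F)\ge2$ has $e(F)<2(v(F)-1)$, so $H$ is tight. We work with the integer $\gamma(F)=(k-1)\xi(F)$, which we call the \emph{cost} of $F$. Writing $r(F)=e(F)-2v(F)+3$, we have
\begin{equation}\label{eq:cost}
\gamma(F)=v(F)-k+(k-1)r(F).
\end{equation}
The condition $\xi(F)\le\rho$ becomes $\gamma(F)\le2k-3$.

\subsection{The structure of clusters}

\begin{claim}\label{cl:cluster}
Every cluster $\C$ of $H$-copies has $r(\C)\ge0$. If $r(\C)=0$, then its union is tight.
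\end{claim}

\begin{proof}
If an $H$-copy $A$ shares an edge with a graph $U$, then $r(U\cup A)=r(U)-r(U\cap A)\ge r(U)$. Let $F$ be a subgraph of the union of $\C$ with at least one edge. Adding the members of $\C$ to $F$ in a suitable order shows that $r(F)\le r(\C)$. Both assertions follow, the first by taking $F$ to be an edge.
\end{proof}

\begin{claim}\label{cl:helly}
Let $T_1,\dots,T_j$ be tight subgraphs of a sparse graph, every two of which share an edge. Then $T_1\cap\dots\cap T_j$ is tight, and in particular contains an edge.
\end{claim}

\begin{proof}
For $j\le2$ this follows from Claim~\ref{cl:tight}. For $j=3$, the same claim shows that $X=T_1\cap T_2$, $Y=T_1\cap T_3$, $T_2\cup T_3$ and $X\cup Y=T_1\cap(T_2\cup T_3)$ are tight. Hence $r(X\cap Y)=r(X)+r(Y)-r(X\cup Y)=0$, as required. For $j>3$, the tight graphs $T_i\cap T_j$ with $i<j$ pairwise share an edge by the previous case, and we apply induction to them.
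\end{proof}

\subsection{Pairings of clusters}
We will allow one cluster to use all of its vertices, while each of the others has to give up one vertex. The next two lemmas deal with these two situations.

\begin{lemma}\label{lem:root}
Let $\C$ be a cluster of $H$-copies with $\gamma(\C)\le2k-3$. Then $\C$ has a 2-pairing. If $k\ge5$, or if $k=4$ and $\gamma(\C)\le4$, then $\C$ has a pairing.
\end{lemma}

\begin{proof}
Let $N=v(\C)$. If $r(\C)\ge1$, then $N\le2k-2$ by \eqref{eq:cost}, and Observation~\ref{obs:pair}$(b)$ gives a pairing. So assume that $r(\C)=0$. Then the union of $\C$ is tight, and $N=k+\gamma(\C)\le3k-3$.

By Claim~\ref{cl:helly}, some edge $xy$ belongs to every tight subgraph which has more than half of the $2N-3$ edges. We use $\{x,y\}$ as a pair. The members of $\C$ which do not contain the edge $xy$ split into clusters $\C_1,\dots,\C_s$. Their unions are tight and edge disjoint, and none contains the edge $xy$. Each has at least $2k-3$ edges, while $2N-3\le3(2k-3)$, so $s\le2$. By the choice of $xy$ we have $2v(\C_i)-3\le N-2$, that is,
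\begin{equation}\label{eq:half}
v(\C_i)\le\lfloor(N+1)/2\rfloor.
\end{equation}
Tight subgraphs are induced, so each $V(\C_i)$ contains at most one of $x,y$. By Claim~\ref{cl:tight}, $V(\C_1)$ and $V(\C_2)$ share at most one vertex. Put
$$Y_1=V(\C_1)\setminus\{x,y\},\qquad Y_2=V(\C_2)\setminus\big(V(\C_1)\cup\{x,y\}\big),$$
ignoring indices larger than $s$. These sets are disjoint, and $|Y_i|\ge v(\C_i)-i$.

If $k\ge5$, or $k=4$ and $\gamma(\C)\le4$, then $N\le4k-8$, and \eqref{eq:half} gives $v(\C_i)\le2k-4$. By Observation~\ref{obs:pair}$(b)$, each $\C_i$ has a pairing inside $Y_i$. Together with $\{x,y\}$, these form a pairing of $\C$.

It remains to find a 2-pairing when $k\in\{3,4\}$. Here \eqref{eq:half} gives $v(\C_i)\le2k-3$. So $\C_1$ has a pairing inside $Y_1$, and $\C_2$ has one inside $Y_2$ unless $|Y_2|=v(\C_2)-2$. In that case one of the two vertices of $V(\C_2)\setminus Y_2$ is $x$ or $y$. Choose $w\in Y_2$, replace $\{x,y\}$ by $\{x,y,w\}$, and split $Y_2\setminus\{w\}$ into pairs, with at most one vertex left over. A subset of $V(\C_2)$ with at most one vertex in each of these sets has size at most $2+\lceil(v(\C_2)-3)/2\rceil\le k-1$, as required.
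\end{proof}

\begin{lemma}\label{lem:child}
Let $\C$ be a cluster of $H$-copies with $\gamma(\C)\le k-2$, and let $x\in V(\C)$. Then $\C$ has a 2-pairing avoiding $x$. It has a pairing avoiding $x$, unless $H=B_{k-2}$ and the union of $\C$ is a copy of $B_{2k-4}$ with $x$ on its spine.
\end{lemma}

\begin{proof}
By \eqref{eq:cost} and Claim~\ref{cl:cluster}, the union of $\C$ is tight and $v(\C)\le2k-2$. By Observation~\ref{obs:pair}$(b)$ we may assume that $v(\C)=2k-2$. Splitting $V(\C)\setminus\{x\}$ into one triple and $k-3$ pairs gives a 2-pairing, since every member has at least $k-1$ vertices in these $k-2$ sets.

Suppose that no pairing avoids $x$. Any two members of $\C$ share at least two vertices, and hence an edge by Claim~\ref{cl:tight}. By Claim~\ref{cl:helly}, some edge lies in all members. This edge is a pairing by itself, so it is of the form $xy$.

Let $z\in V(\C)\setminus\{x,y\}$, and let $T_z$ be the intersection of all members of $\C$ which contain $z$. Then $T_z$ is tight and contains $x,y,z$. Suppose that it has a fourth vertex $w$. Take the pair $\{y,w\}$, and split $V(\C)\setminus\{x,y,z,w\}$ into $k-3$ further pairs. A member which contains $z$ contains $\{y,w\}$. A member which avoids $z$ has at least $k-1$ vertices in these $k-2$ pairs, so it contains one of the pairs. We have found a pairing avoiding $x$, a contradiction.

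Thus $T_z$ is the triangle $xyz$ for every $z$. These triangles already have $2v(\C)-3$ edges in total, so the union of $\C$ is $B_{2k-4}$ with spine $xy$. Each member is an induced subgraph containing the spine, so $H=B_{k-2}$.
\end{proof}

\subsection{Combining the pairings}
The \emph{incidence graph} of a family $\F$ is the bipartite graph which joins each cluster $\C$ of $\F$ to the vertices in $V(\C)$.

\begin{lemma}\label{lem:combine}
Let $\F$ be a connected family of $H$-copies with $\gamma(\F)\le2k-3$.
\begin{enumerate}[$(a)$]
\item $\F$ has a 2-pairing. If $H$ is not a book, then $\F$ has a pairing.
\item Suppose that $H=B_t$ with $t\ge2$, that $\gamma(\F)\le2k-4$, and that $\F$ has no pairing. Then $\gamma(\F)=2k-4$ and the incidence graph of $\F$ is a tree. Two of the clusters have union $B_{2t}$, and all others are single copies. The path joining these two clusters in the tree leaves each of them through a spine vertex.
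\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C_1,\dots,\C_s$ be the clusters of $\F$, where $\C_1$ has the largest cost. The incidence graph is connected, and its cyclomatic number is $\beta=\sum_i(v(\C_i)-1)-(v(\F)-1)\ge0$. Since the clusters are edge disjoint,
\begin{equation}\label{eq:sum}
\gamma(\F)=\sum_{i=1}^s\gamma(\C_i)+(2k-3)\beta.
\end{equation}
By \eqref{eq:cost} and Claim~\ref{cl:cluster}, all the costs are nonnegative, and a cluster of cost zero is a single copy.

If $\beta\ge1$, then $\gamma(\F)=2k-3$ and all clusters are single copies. So the members of $\F$ are edge disjoint. By \eqref{eq:mono}, every subfamily $\U$ has $e(\U)\le\rho v(\U)$, as this holds for each of its components. Hence any $j$ members cover at least $jh/\rho=j(k-1)\ge2j$ vertices, and Observation~\ref{obs:pair}$(a)$ gives a pairing.

Now let $\beta=0$, so that the incidence graph is a tree. Root it at $\C_1$, and for $i\ge2$ let $x_i\in V(\C_i)$ be the parent of $\C_i$. The sets
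\begin{equation}\label{eq:parts}
V(\C_1),\quad V(\C_2)\setminus\{x_2\},\quad\dots,\quad V(\C_s)\setminus\{x_s\}
\end{equation}
are disjoint. By \eqref{eq:sum} we have $\gamma(\C_i)\le k-2$ for $i\ge2$. Apply Lemma~\ref{lem:root} to $\C_1$, and Lemma~\ref{lem:child} to each other $\C_i$ with the vertex $x_i$. This proves $(a)$, because for $k\le4$ the only graphs with $2k-3$ edges are $B_1$ and $B_2$.

In $(b)$, Lemma~\ref{lem:root} gives a pairing of $\C_1$. So some other cluster, say $\C_2$, is the exception in Lemma~\ref{lem:child}. Its cost is $k-2$. By \eqref{eq:sum} and the choice of $\C_1$, we get $\gamma(\C_1)=k-2$, and all remaining costs are zero. We may therefore root the tree at $\C_2$ instead, and the same argument shows that $\C_1$ is then the exception. This proves $(b)$.
\end{proof}

Lemma~\ref{lem:combine}$(a)$ settles Case (III), and the proof of Proposition~\ref{prop:thin} is complete.

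\section{Book games}\label{sec:books}

In this section $H=B_t$, so $k=t+2$ and $\rho=2-1/(t+1)$, except in the proof of Theorem~\ref{thm:det}. A subgraph of a book with $a\ge2$ vertices has at most $2a-3$ edges. This shows that $B_t$ is strictly 1-balanced, so Section~\ref{sec:laman} applies to it.

\begin{claim}\label{cl:balanced}
For $t\ge1$, the graphs $D_t$ and $D_t^+$ are strictly balanced, and
$$m(D_t)=\frac{8t+2}{4t+3}<\rho=\frac{8t+4}{4t+4}=m(D_t^+).$$
\end{claim}

\begin{proof}
The two graphs have densities $2-4/(4t+3)$ and $2-4/(4t+4)$. A subgraph which avoids the center is a forest. A subgraph of one of the two books has density at most $2-3/(2t+3)<2-4/(4t+3)$. Any other subgraph $F$ has at most $2v(F)-4$ edges, so its density is smaller than that of the whole graph unless $F$ is the whole graph.
\end{proof}

\subsection{The Maker-Breaker game}

\begin{claim}\label{cl:Maker}
For $t\ge1$, Maker wins the unbiased $B_t$-game as the first player on any graph containing $D_t$, and as the second player on any graph containing two vertex disjoint $D_t$-copies.
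\end{claim}

\begin{proof}
Maker claims the center of an untouched $D_t$-copy. After Breaker's reply, one of its two books contains no vertex of Breaker, and Maker claims the second spine vertex of that book. Its $2t$ pages are still free, and Maker gets at least $t$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:books} and Corollary~\ref{cor:books}]
Let $\mu=m(D_t)$. Let $\Q$ be the decreasing graph property that $e(\F)\le\mu v(\F)$ for every connected family $\F$ of $B_t$-copies. We first determine the winner on a graph $G$ with this property.

Let $\F$ be a component of the family of all $B_t$-copies in $G$, and suppose that it has no pairing. Since $\mu<\rho$ we have $\gamma(\F)\le2k-4$, so Lemma~\ref{lem:combine}$(b)$ applies. In particular $\gamma(\F)=2t=\gamma(D_t)$, and therefore
$$0\ge e(\F)-\mu v(\F)=(\rho-\mu)\big(v(\F)-v(D_t)\big).$$
Hence $v(\F)\le4t+3$ and $e(\F)\le8t+2$. The two $B_{2t}$-copies given by the lemma share at most one vertex, as the incidence graph is a tree. So they share exactly one vertex, which lies on both spines, and the union of $\F$ is a $D_t$-copy.

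Conversely, the $B_t$-copies inside a $D_t$-copy cover it and belong to a single component. By Claim~\ref{cl:Maker} this component has no pairing. Thus the $D_t$-copies in $G$ are exactly the unions of the components which have no pairing. In particular, they are vertex disjoint. If there is no $D_t$-copy, Breaker wins by a pairing. If there is exactly one and Breaker starts, he claims its center and uses pairings in the other components. In all other cases Maker wins by Claim~\ref{cl:Maker}.

Now let $p_0=n^{-1/\mu}\ln n$, and fix $N$ with $\rho(N-1)>\mu N$. By \eqref{eq:mono}, every connected family on at least $N$ vertices violates $\Q$. So a graph without property $\Q$ has a subgraph on at most $N+k$ vertices of density greater than $\mu$. By the first moment method, \whp $G(n,p_0)$ has property $\Q$. By Theorem~\ref{thm:small}, \whp it also contains two $D_t$-copies.

Generate the random graph process by ordering the edges according to independent uniform labels from $[0,1]$. Then $G(n,p_0)$ is one of its stages. W.h.p.\ all stages up to this one have property $\Q$, and the second $D_t$-copy has appeared by then. This proves Theorem~\ref{thm:books}. For $p$ as in Corollary~\ref{cor:books}, \whp $G(n,p)$ has property $\Q$, and then Maker wins as the first player if and only if it contains $D_t$. The corollary follows from Theorem~\ref{thm:small}, since $\aut(D_t)=2((2t)!)^2$.
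\end{proof}

\subsection{The Client-Waiter game}
One additional page is enough for Client.

\begin{claim}\label{cl:Client}
For $t\ge1$, Client wins the unbiased $B_t$-game on any graph containing $D_t^+$.
\end{claim}

\begin{proof}
Let $x$ be the center. For $i=1,2$, let $S_i$ be the set of vertices of the $i$th book other than $x$, and let $y_i\in S_i$ be its second spine vertex. At any moment, let $w_i$ be the number of free vertices in $S_i$ plus twice the number of Client's vertices in $S_i$. Initially $\{w_1,w_2\}=\{2t+1,2t+2\}$. If at the end Client owns $x$ and $y_i$, and $w_i\ge2t+1$, then he owns at least $t$ pages of the $i$th book and has won.

Say that Client \emph{serves} $S_i$ if he takes a vertex of $S_i$ whenever one is offered, preferring $y_i$. Serving $S_i$ never lowers $w_i$ and never gives $y_i$ to Waiter. It raises $w_i$ by one when exactly one vertex of $S_i$ is offered. Client therefore wins from either of the following positions.
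\begin{enumerate}[(A)]
\item He owns $x$, Waiter does not own $y_i$, and $w_i\ge2t+1$. Here he serves $S_i$ until the end.
\item He owns $y_i$, the vertex $x$ is free, and $w_i\ge2t+2$. Here he takes $x$ when it is offered, which lowers $w_i$ by at most one, and serves $S_i$ in all other rounds.
\end{enumerate}
Until one of these is reached, he maintains that $x$ is free, that Waiter owns neither $y_1$ nor $y_2$, that $\min\{w_1,w_2\}\ge2t+1$, and that $\max\{w_1,w_2\}\ge2t+2$.

If $x$ is offered, he takes it. One of the sets $S_i$ is untouched in this round, so (A) is reached. Now suppose that $x$ is not offered. If the offer meets at most one of $S_1,S_2$, he serves that set, if any. If it meets both and includes some $y_i$, he takes $y_i$ and reaches (B). If it consists of a page from each book, he takes the page on the side where $w_i$ is smaller (either one in case of a tie), which preserves both inequalities. Since $x$ is offered eventually, Client wins.
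\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CWbooks}]
Part $(3)$ follows from Theorem~\ref{thm:global}. Part $(2)$ follows from Claims~\ref{cl:balanced} and~\ref{cl:Client} and Theorem~\ref{thm:small}.

For $(1)$, by Lemma~\ref{lem:random}$(b)$ it suffices to show that Waiter wins on every connected family $\F$ with $\gamma(\F)\le2k-4$. We may assume that $\F$ has no pairing. Let $\C_1,\C_2$ be the two clusters with union $B_{2t}$ given by Lemma~\ref{lem:combine}$(b)$. They have no common page. Waiter offers a page $z_1$ of the first and a page $z_2$ of the second. By symmetry, assume that Client takes $z_1$.

Root the incidence tree at $\C_1$ and consider the disjoint sets \eqref{eq:parts}. The vertex $x_2$ is on the spine of $\C_2$, so $z_1$ and $z_2$ lie in the first and second of these sets, respectively. The spine of $\C_1$ is a pairing of $\C_1$ which avoids $z_1$. The family $\C_2-z_2$ covers at most $2k-3$ vertices, so by Observation~\ref{obs:pair}$(b)$ it has a pairing avoiding $x_2$. Every other cluster $\C_i$ is a single copy, and so has a pairing avoiding $x_i$. Together these form a pairing of $\F-z_2$ on free vertices, and Waiter wins.
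\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
A graph $G$ with $m(G)\le m_1(H)$ is $H$-thin, so the ``only if'' part follows from Proposition~\ref{prop:thin}. If $b=1$ and $H=B_t$, then Maker wins on the disjoint union of two copies of $D_t$, and Client wins on $D_t^+$. By Claim~\ref{cl:balanced}, both graphs have maximum density at most $m_1(B_t)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

The proofs in \cite{KMN} give the 0-statement for $c<1$ in the case of cliques, and for $c<k^{-1/k}$ in the case of longer cycles. Theorem~\ref{thm:main} improves both ranges for $k\ge4$, since
$$c_0(K_k)=((k-2)!)^{1/\binom k2}\qquad\text{and}\qquad c_0(C_k)=\left(\frac2{k-1}\right)^{1/k}.$$
Question 9.1 of \cite{KMN} asks whether, for large $k$, the $K_k$-game has a sharp threshold at $n^{-2/k}$. As $c_0(K_k)>1$ for every $k\ge4$, the transition does not take place at $(1+o(1))n^{-2/k}$. Our methods do not decide whether it is sharp at a larger constant.

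\begin{question}
Let $H$ be strictly 1-balanced, and let $H$ and $b$ satisfy the assumptions of Theorem~\ref{thm:main}. Does the $(1:b)$ vertex $H$-game have a sharp threshold?
\end{question}

The order of the Maker-Breaker threshold is now known for every graph $H$ and every fixed $b$, with one exception: $b=1$, all critical subgraphs of $H$ are copies of a book $B_t$, and $H\ne B_t$. By Corollary~\ref{cor:books} (or \cite[Corollary 6]{KMN} if $t=1$) and Theorem~\ref{thm:global}, the threshold then lies between $n^{-(4t+3)/(8t+2)}$ and $n^{-(t+1)/(2t+1)}$. For $t=1$, Theorem~\ref{thm:main} and \cite[Theorem 4]{KMN} show that intermediate values do occur.

\begin{question}
What is the threshold of the unbiased Maker-Breaker vertex $H$-game when every critical subgraph of $H$ is a book?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beck}
J. Beck, \textbf{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

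\bibitem{DK}
O. Dean and M. Krivelevich, ``Client-Waiter games on complete and random graphs'', Electronic Journal of Combinatorics 23 (2016), P4.38.

\bibitem{HJ}
A. W. Hales and R. I. Jewett, ``Regularity and positional games'', Transactions of the American Mathematical Society 106 (1963), 222--229.

\bibitem{HKSS}
D. Hefetz, M. Krivelevich, M. Stojakovi\'c, and T. Szab\'o, \textbf{Positional Games}, Birkh\"auser, 2014.

\bibitem{JLR}
S. Janson, T. \L uczak, and A. Ruci\'nski, \textbf{Random Graphs}, Wiley, 2000.

\bibitem{KMN}
G. Kronenberg, A. Mond, and A. Naor, ``$H$-games played on vertex sets of random graphs'', arXiv:1901.00351 (2019).

\bibitem{Lar}
M. Larcher, ``Maker-Breaker games on random hypergraphs'', arXiv:2011.13217 (2020).

\bibitem{LS}
A. Lee and I. Streinu, ``Pebble game algorithms and sparse graphs'', Discrete Mathematics 308 (2008), 1425--1437; arXiv:math/0702129.

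\bibitem{LRV}
T. \L uczak, A. Ruci\'nski, and B. Voigt, ``Ramsey properties of random graphs'', Journal of Combinatorial Theory Series B 56 (1992), 55--68.

\bibitem{NSS}
R. Nenadov, A. Steger, and M. Stojakovi\'c, ``On the threshold for the Maker-Breaker $H$-game'', Random Structures and Algorithms 49 (2016), 558--578.

\bibitem{RR1}
V. R\"odl and A. Ruci\'nski, ``Lower bounds on probability thresholds for Ramsey properties'', in Combinatorics, Paul Erd\H os is Eighty, Vol.~1, Bolyai Society Mathematical Studies, 1993, 317--346.

\bibitem{RR2}
V. R\"odl and A. Ruci\'nski, ``Threshold functions for Ramsey properties'', Journal of the American Mathematical Society 8 (1995), 917--942.

\end{thebibliography}

\end{document}
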